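\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}{\mathsf{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Localization in twisted tubes]{Anderson localization at all energies in randomly twisted tubes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet Laplacian in a randomly twisted three-dimensional tube has, almost surely, pure point spectrum and exponentially decaying eigenfunctions. There is no restriction on the energy or on the strength of the twisting, and the cross section only has to break the rotational symmetry. The main step is to show that every energy outside a countable set lies in a spectral gap of a periodic tube assembled from the same pieces. As applications, we prove localization at all energies for the continuum Anderson model in strips and tubes, and absence of absolutely continuous spectrum for singular disorder, including Bernoulli disorder.
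\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\omega\subset\R^2$ be a bounded domain and let $R_\vartheta$ denote the rotation of $\R^2$ by the angle $\vartheta$. A Lipschitz function $\theta:\R\to\R$ turns the straight tube $\Omega_0=\omega\times\R$ into the twisted tube
\[
\Omega=\{(R_{\theta(x_3)}x',x_3)\mid x'\in\omega,\ x_3\in\R\}.
\]
When $\theta$ is constant, the Dirichlet Laplacian $-\Delta^D_\Omega$ has purely absolutely continuous spectrum $[E_1,\infty)$, where $E_1$ is the lowest Dirichlet eigenvalue of $\omega$. Twisting hinders the motion along the tube. For compactly supported $\dot\theta$, Ekholm, Kova\v r\'\i k and Krej\v ci\v r\'\i k \cite{ekk} proved a Hardy inequality for $-\Delta^D_\Omega-E_1$, and Krej\v ci\v r\'\i k and Zuazua \cite{kz} showed that the heat semigroup decays faster. Grillo, Kova\v r\'\i k and Pinchover \cite{gkp} then obtained, under regularity assumptions, the sharp estimate
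\begin{equation}\label{gkp}
\mathrm e^{t(\Delta^D_\Omega+E_1)}(x,x)\ \asymp\ \frac{\dist(x,\partial\Omega)^2}{\sqrt t}\,\min\Big\{\frac{1+x_3^2}{t},\,1\Big\},\qquad t\ge1 .
\end{equation}
This is how the heat kernel of a half-line behaves. At the energy $E_1$, a single twist is therefore as opaque as a wall.

These results concern one twist and the bottom of the spectrum. It is natural to ask how far the effect goes: can twisting stop the transport altogether? A local twist cannot, since the absolutely continuous spectrum survives \cite{bkr}. For tubes twisted at random along their whole length, Kirsch, Krej\v ci\v r\'\i k and Raikov \cite{kkr} proved Lifshits tails at $E_1$. We are not aware of a proof of localization for such tubes at any energy. The results for other random waveguides \cite{ks,bv} concern the bottom of the spectrum.

The difficulty is not special to twisting. Localization at all energies is known on the line \cite{dss} and on discrete strips \cite{kls}, and there are results for finitely many coupled strings \cite{kosi,bsto}. These works use products of finite transfer matrices. A tube has infinitely many transverse modes, and its Cauchy problem is ill posed. To our knowledge, localization at all energies has remained open even for the Anderson model in the strip $(0,1)\times\R$; see the discussion in \cite{bsto,bou}.

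The aim of this paper is to answer both questions. We consider a tube made of independent segments with random lengths and random amounts of twisting, where straight segments are allowed. We show that almost surely
\[
-\Delta^D_\Omega\ \text{ has pure point spectrum }[E_1,\infty)
\]
and that all eigenfunctions decay exponentially, see Theorem~\ref{main}. The same method gives localization at all energies for the Anderson model in a strip or tube of any dimension, when the coupling constants have a bounded density whose support contains $0$, see Theorem~\ref{anderson}. For singular disorder we prove less. There is localization outside a deterministic set of energies of Lebesgue measure zero, and hence no absolutely continuous spectrum, but singular continuous spectrum on that set is not excluded.

The proof starts from an analogue of the Hardy inequality at higher energies: a twist of generic length reflects every incoming wave, at least in part. We then place copies of this twist at suitable distances and obtain a periodic tube with a gap at a prescribed energy. Long pieces of that tube occur in the random one and act as barriers. An average over the energy turns this into localization outside a null set. Finally, stretching the tube lowers its eigenvalues, and this shows that the null set carries no spectral measure.

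Several tools are adapted from earlier work. The use of barriers goes back to Simon and Spencer \cite{ss}, averaging over the energy to Martinelli and Scoppola \cite{ms}, and fractional moments to Aizenman and Molchanov \cite{am}. Our passage from fixed energies to eigenfunctions follows ideas of \cite{vdk,etv}. The last step combines Klopp's use of a vector field on the probability space \cite{klopp} with spectral averaging in the spirit of \cite{chm}. The average over a phase in Appendix~\ref{app} is a relative of Herman's subharmonicity argument \cite{her}.

Section~\ref{sec-prelim} contains the assumptions and three standard estimates. The main theorem is proved in Section~\ref{sec-main}. The Anderson model and singular disorder are treated in Section~\ref{sec-appl}. The appendix contains a lemma on finite scattering matrices.

\section{Preliminaries}\label{sec-prelim}

\noindent Our hypotheses on the twisted tube are the following.

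\begin{assumption}\label{a1}
The set $\omega\subset\R^2$ is open, bounded and connected, and $\overline\omega$ is not invariant under all rotations about the origin. The profile $\beta\in L^\infty(0,1)$ is real and nonzero.
\end{assumption}

\begin{assumption}\label{a2}
The sequences $(\ell_n)_{n\in\Z}$ and $(\alpha_n)_{n\in\Z}$ are i.i.d.\ and independent of each other. The law of $\ell_0$ has a $C^2$ density with compact support in $(0,\infty)$. The law of $\alpha_0$ has compact support, which contains $0$ and at least one other point.
\end{assumption}

\noindent Put $X_0=0$ and $X_{n+1}=X_n+\ell_n$, and define $\theta$ by $\theta(0)=0$ and
\[
\dot\theta(x_3)=\frac{\alpha_n}{\ell_n}\,\beta\Big(\frac{x_3-X_n}{\ell_n}\Big),\qquad X_n<x_3<X_{n+1}.
\]
For example, if $\beta=1$ and $\alpha_n\in\{0,1\}$, the tube consists of straight and helical segments of random lengths.

It is convenient to include a potential. Fix a real $f\in L^\infty(\omega\times(0,1))$. A \emph{cell} is a triple $\cell=(\ell,\alpha,\lambda)$ in a fixed compact subset of $(0,\infty)\times\R^2$, and a \emph{configuration} is a sequence $(\cell_n)_{n\in\Z}$ of cells. A cell $(\ell,0,0)$ is called \emph{straight}. We untwist the tube and rescale its $n$-th segment to $C_n=\omega\times(n,n+1)$, with coordinates $(x',s)$. Let $(\cdot,\cdot)_n$ and $\|\cdot\|_n$ be the scalar product and norm of $L^2(C_n)$. On $C_n$ put
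\[
D=\partial_s-\alpha_n\beta(s-n)\,\partial_\tau,\qquad \partial_\tau=x_1\partial_2-x_2\partial_1,\qquad f_n=f(x',s-n).
\]
Our Hilbert space is $L^2(\Omega_0)$ with the scalar product $\langle u,v\rangle=\sum_n\ell_n(u,v)_n$ and the norm $\|\cdot\|$. Let $H$ be the operator of the form $Q=\sum_nQ_n$ on $H^1_0(\Omega_0)$, where
\begin{equation}\label{form}
Q_n(u,v)=\ell_n(\nabla'u,\nabla'v)_n+\ell_n^{-1}(Du,Dv)_n+\ell_n\lambda_n(f_nu,v)_n .
\end{equation}
Then $H$ is unitarily equivalent to $-\Delta^D_\Omega$ plus a bounded potential, which vanishes if all $\lambda_n=0$. If all $\alpha_n=0$, we allow $\omega$ to be any bounded domain in $\R^d$, $d\ge1$.

We write $h=-\Delta^D_\omega$. Its eigenvalues are $E_1<E_2\le\dots$, with real orthonormal eigenfunctions $\varphi_j$. The spectral projections of $H$ are denoted by $P(\cdot)$, and $\chi_n$ is the indicator function of $C_n$. For an interval $\Lambda\subset\Z$, let $H_\Lambda$ be the Dirichlet restriction of $H$ to the cells in $\Lambda$, and let $G_\Lambda(E)=(H_\Lambda-E)^{-1}$. Solutions are weak solutions which are in $H^1$ on bounded pieces of the tube and vanish on its lateral boundary. A solution is \emph{bounded}, \emph{polynomially bounded} or \emph{exponentially decaying} if the sequence $\|\chi_nu\|$ is. The constants $c,C>0$ may change from line to line. They are uniform in the configuration, in $\Lambda$, and in the energy on compact intervals.

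\begin{lemma}\label{basic}
Let $I$ be a compact interval and $\Lambda\subset\Z$ an interval.
\begin{enumerate}
\item[(i)] $\operatorname{Tr}\big(\chi_n\mathbf 1_{(-\infty,\max I+1]}(H_\Lambda)\chi_n\big)\le C$ for $n\in\Lambda$.
\item[(ii)] If $\Lambda$ is finite, then $\int_I\|\chi_mG_\Lambda(E)\chi_n\|^{1/2}\,\mathrm dE\le C$ for $m,n\in\Lambda$.
\item[(iii)] Let $\Lambda=\{p,\dots,q\}$ and $E\in I\setminus\sigma(H_\Lambda)$. Let $(H-E)u=F$ in the cells of $\Lambda$, with $F$ supported in $C_p\cup C_q$. Then for $p<m<q$,
\begin{equation}\label{gri}
\|\chi_mu\|\le C\sum_{n\in\{p,q\}}\|\chi_mG_\Lambda(E)\chi_n\|\,\big(\|\chi_nu\|+\|\chi_nF\|\big).
\end{equation}
Here $G_\Lambda(E)$ may be replaced by the resolvent on the whole tube, if it exists, of any configuration with the same cells in $\Lambda$. If $u$ vanishes at the left end of $\Lambda$ and $\chi_pF=0$, then in \eqref{gri} we may omit $n=p$ and allow $m=p$. The same holds at the right end.
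\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Dirichlet heat kernel of any open set is dominated by the free one, and the potential is bounded. Hence $\operatorname{Tr}(\chi_n\mathrm e^{-H_\Lambda}\chi_n)\le C$.

(ii) The eigenvalues above $\max I+1$ contribute at most $1$ to the norm. The others contribute $\sum_j(e_j-E)^{-1}\chi_m\psi_j\otimes\overline{\chi_n\psi_j}$, where $(e_j,\psi_j)$ are the eigenpairs. This is the Hilbert transform of a measure with values in the Hilbert--Schmidt operators, and its total variation is at most $C$ by (i). The Hilbert transform is of weak type $(1,1)$ for Hilbert space valued functions \cite[Ch.~II]{stein}, which gives (ii).

(iii) Let $v=G_\Lambda(E)\chi_m\phi$. Let $\zeta(s)$ vanish near the two ends of $\Lambda$ and equal $1$ on the inner cells, with $\zeta'$ supported in the middle thirds of $C_p$ and $C_q$. Testing the equation for $v$ with $\zeta u$, and the equation for $u$ with $\zeta v$, gives
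\[
\langle\chi_mu,\phi\rangle=\langle F,\zeta v\rangle+\sum_{n\in\{p,q\}}\ell_n^{-1}\big[(\zeta'u,Dv)_n-(\zeta'Du,v)_n\big].
\]
Now apply Caccioppoli's inequality to $u$ and $v$ in $C_p$ and $C_q$. The same identity holds for the other resolvents. At an end where $u$ vanishes, take $\zeta=1$.
\end{proof}

\section{Localization}\label{sec-main}

\noindent We can now state the principal theorem of the paper.

\begin{theorem}\label{main}
Let Assumptions~\ref{a1} and \ref{a2} hold. Then almost surely the spectrum of $-\Delta^D_\Omega$ equals $[E_1,\infty)$ and is pure point, and every eigenfunction $\psi$ satisfies $\mathrm e^{\gamma|x_3|}\psi\in L^2(\Omega)$ for some $\gamma>0$.
\end{theorem}

\begin{remark}
If $\omega$ is rotationally invariant, then $\Omega$ is straight, so some asymmetry is needed. No regularity of $\partial\omega$ is required. The rate $\gamma$ depends on the eigenvalue.
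\end{remark}

\begin{remark}
A local twist is repulsive: by \cite{ekk} it prevents weak perturbations from binding a particle. Random twisting has the opposite effect. By Theorem~\ref{main} and the RAGE theorem, every solution of the Schr\"odinger equation in $\Omega$ stays in a bounded region for all times, up to an arbitrarily small part of its norm.
\end{remark}

\noindent The proof occupies four subsections. The first two are deterministic, and the third applies to any i.i.d.\ cells. The smooth distribution of the lengths is used only in the fourth.

\subsection{Reflection by a single twist}

Let $E\in(E_N,E_{N+1})$ with $N\ge1$. Put $k_j=\sqrt{E-E_j}$ and $\kappa_j=-ik_j$ for $j\le N$, and $\kappa_j=\sqrt{E_j-E}$ for $j>N$. Place a cell $\cell$ at $C_0$ and make all other cells straight. To the left $(-)$ and to the right $(+)$ of $C_0$, a bounded solution of $Hu=Eu$ has the form
\begin{equation}\label{modes}
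u=\sum_{j\le N}k_j^{-1/2}\big(a_j^\pm\mathrm e^{ik_jy}+b_j^\pm\mathrm e^{-ik_jy}\big)\varphi_j+\sum_{j>N}c_j^\pm\mathrm e^{-\kappa_j|y|}\varphi_j .
\end{equation}
Here $y$ is the unscaled longitudinal variable, with $y=0$ on the adjacent face of $C_0$. Testing the equation with cut-offs of $u$ gives the conservation of flux,
\begin{equation}\label{flux}
|a^-|^2-|b^-|^2=|a^+|^2-|b^+|^2 .
\end{equation}
We say that $\cell$ \emph{reflects at $E$} if $u=0$ is the only bounded solution with $b^-=b^+=0$.

Let $\mathcal V$ be the space of $H^1$ functions on $C_0$ that vanish on the lateral boundary, and write $u_j(s)=\int_\omega u(x',s)\varphi_j\,\mathrm dx'$. On $\mathcal V$ define the bounded form
\begin{equation}\label{B}
B(u,v)=Q_0(u,v)-E\ell(u,v)_0+\sum_j\kappa_j\big(u_j(1)\overline{v_j(1)}+\epsilon_ju_j(0)\overline{v_j(0)}\big),
\end{equation}
where $\epsilon_j=-1$ for $j\le N$ and $\epsilon_j=1$ for $j>N$. Keeping $N$ fixed, we continue the $\kappa_j$, and with them $B$, holomorphically to the simply connected domain
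\[
\mathcal D=\{\operatorname{Im}E>0\}\cup\{\operatorname{Re}E<E_1\}\cup\{E_N<\operatorname{Re}E<E_{N+1}\}.
\]
For real $E<E_1$ all $\kappa_j$ are then positive. On $\mathcal D$ we have $\operatorname{Re}\kappa_j\ge0$ for $j>N$. Thus $B$ is a compact perturbation of a coercive form, and is Fredholm of index zero. The same is true for complex $\ell$ with $\operatorname{Re}\ell>0$.

\begin{lemma}\label{scatt}
(i) The cell $\cell$ reflects at $E\in(E_N,E_{N+1})$ if and only if $B$ has trivial kernel. In that case a bounded solution is determined by $(a^-,b^+)$, and
\begin{equation}\label{S}
\binom{b^-}{a^+}=S\binom{a^-}{b^+},\qquad S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix},
\end{equation}
where $S$ is unitary and the $N\times N$ matrix $r$ is invertible.

(ii) If $B$ has trivial kernel at one point of $\mathcal D$, then $\cell$ reflects at all but countably many $E\in(E_N,E_{N+1})$.
\end{lemma}

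\begin{proof}
Matching with \eqref{modes} identifies the bounded solutions having given $b^\pm$ with the $u\in\mathcal V$ such that
\[
B(u,v)=2i\sum_{j\le N}k_j^{1/2}\big(b_j^-\overline{v_j(0)}-b_j^+\overline{v_j(1)}\big)\qquad\text{for all }v\in\mathcal V.
\]
This gives the first claim. If $\cell$ reflects, the bounded solutions are therefore parametrized by $(b^-,b^+)\in\C^{2N}$. By \eqref{flux}, the vector $(a^-,b^+)$ has the same norm as $(b^-,a^+)$. Hence $(a^-,b^+)$ also parametrizes the bounded solutions, and $S$ is unitary. If $ra^-=0$, the solution with data $(a^-,0)$ has $b^\pm=0$, so $a^-=0$. Part (ii) is the analytic Fredholm theorem.
\end{proof}

\begin{proposition}\label{twist}
Let Assumption~\ref{a1} hold, and let $\alpha\ne0$ and $E\in(E_N,E_{N+1})$. Then the cell $(\ell,\alpha,0)$ reflects at $E$ for all $\ell$ outside a discrete subset of $(0,\infty)$.
\end{proposition}

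\begin{proof}
Let $\Pi$ be the projection of $L^2(\omega)$ onto the span of $\varphi_1,\dots,\varphi_N$, and let $\Pi^\perp=1-\Pi$. We claim that
\begin{equation}\label{poincare}
\|u\|_0\le C\big(\|Du\|_0+\|\Pi^\perp u(0)\|_{L^2(\omega)}\big),\qquad u\in\mathcal V .
\end{equation}
Put $\vartheta(s)=\alpha\int_0^s\beta$ and $\tilde u(s)=u(R_{-\vartheta(s)}\,\cdot\,,s)$, extended by zero to $\R^2$. Then $\|\partial_s\tilde u(s)\|_{L^2(\R^2)}=\|Du(s)\|_{L^2(\omega)}$, and so
\begin{equation}\label{lab}
\|\tilde u(s)-u(0)\|_{L^2(\R^2)}\le\|Du\|_0,\qquad 0\le s\le1 .
\end{equation}
The angles $\vartheta$ with $\overline\omega\subset R_\vartheta\overline\omega$ form a closed subsemigroup of the circle, hence a closed subgroup. By Assumption~\ref{a1} it is finite. Since $\vartheta(\cdot)$ is continuous and nonconstant, the open set $O=\omega\setminus R_{\vartheta(s_0)}\overline\omega$ is nonempty for some $s_0$. As $\tilde u(s_0)=0$ on $O$, \eqref{lab} gives $\|u(0)\|_{L^2(O)}\le\|Du\|_0$. The $\varphi_j$ are real analytic, so $\varphi_1,\dots,\varphi_N$ are linearly independent on $O$. Therefore
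\[
\|\Pi u(0)\|_{L^2(\omega)}\le C\|\Pi u(0)\|_{L^2(O)}\le C\big(\|Du\|_0+\|\Pi^\perp u(0)\|_{L^2(\omega)}\big).
\]
Using \eqref{lab} once more we obtain \eqref{poincare}.

The terms with $j\le N$ in \eqref{B} are purely imaginary when $v=u$. Hence
\[
\operatorname{Re}B(u,u)\ge\ell^{-1}\|Du\|_0^2+\kappa_{N+1}\|\Pi^\perp u(0)\|_{L^2(\omega)}^2-\ell E\|u\|_0^2 .
\]
The constant in \eqref{poincare} does not depend on $\ell$, so the right hand side is positive for $u\ne0$ when $\ell$ is small. The analytic Fredholm theorem in the variable $\ell$ completes the proof.
\end{proof}

\subsection{Periodic tubes with a prescribed gap}

\begin{proposition}\label{gap}
Fix a straight cell $\cell_*=(\ell_*,0,0)$. There is a countable set $\mathcal E\subset\R$ with the following property. If $E>E_1$, $E\notin\mathcal E$ and a cell $\cell$ reflects at $E$, then $E\notin\sigma(H)$ for some periodic configuration with values in $\{\cell_*,\cell\}$.
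\end{proposition}

\begin{proof}
Let $\mathcal E$ consist of the $E_j$ and of the energies at which $2\pi$ and the distinct numbers among $\ell_*k_1,\dots,\ell_*k_N$ are rationally dependent. The functions $\sqrt{E-E_j}$ with distinct $E_j$ have distinct branch points, so each nontrivial relation has only countably many solutions. Thus $\mathcal E$ is countable. If $E\notin\mathcal E$ and $|z|=1$, then by Kronecker's theorem there are integers $n\to\infty$ along which $\mathrm e^{ik_j\ell_*n}\to z$ for all $j\le N$.

Let $S$ be the matrix \eqref{S}. By Lemma~\ref{chain} there is a periodic sequence $(z_i)_{i\in\Z}$ on the unit circle for which the system
\begin{equation}\label{system}
\binom{b_i^-}{a_i^+}=S\binom{a_i^-}{b_i^+},\qquad a_{i+1}^-=z_ia_i^+,\qquad b_i^+=z_ib_{i+1}^-
\end{equation}
of equations in $\C^N$ has no nonzero bounded solution. Choose sequences $(n_i^{(\nu)})_{i\in\Z}$, with the same period as $(z_i)$, such that $n_i^{(\nu)}\to\infty$ and $\exp(ik_j\ell_*n_i^{(\nu)})\to z_i$ as $\nu\to\infty$. Let $H^{(\nu)}$ correspond to the configuration in which the $i$-th copy of $\cell$ is followed by $n_i^{(\nu)}$ copies of $\cell_*$.

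Suppose that $E\in\sigma(H^{(\nu)})$ for all $\nu$. Floquet theory gives solutions $u_\nu$ such that $\|\chi_nu_\nu\|$ is periodic in $n$, with maximum $1$. By Caccioppoli's inequality and Rellich's theorem we may pass to a subsequence along which, near the $i$-th copy of $\cell$, the $u_\nu$ converge to a bounded solution $u^{(i)}$ for the single cell $\cell$. The convergence is local in $L^2$, and holds also for the traces on cross sections.

On each straight stretch the first $N$ modes of $u_\nu$ are sinusoids, and their amplitudes converge to those of the $u^{(i)}$. The limiting amplitudes are therefore a bounded solution of \eqref{system}. Thus they vanish, and $u^{(i)}=0$ for all $i$ by Lemma~\ref{scatt}. Hence $u_\nu\to0$ on the copies of $\cell$, and $\Pi u_\nu\to0$ uniformly on the straight stretches. On such a stretch $\|\Pi^\perp u_\nu(s)\|^2_{L^2(\omega)}$ is a convex function of $s$, and it tends to zero at both ends. Only finitely many stretches matter, by periodicity. So $\max_n\|\chi_nu_\nu\|\to0$, a contradiction.
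\end{proof}

\subsection{Localization outside a null set}

In this subsection the cells are i.i.d.\ with an arbitrary compactly supported law $\mu$.

\begin{theorem}\label{general}
Suppose that almost every $E\in\R$ lies in the resolvent set of $H$ for some periodic configuration with values in $\supp\mu$. Then there is a deterministic Borel set $Z\subset\R$ of Lebesgue measure zero such that, almost surely, the spectrum of $H$ in $\R\setminus Z$ is pure point and all eigenfunctions with eigenvalues outside $Z$ decay exponentially. In particular, $H$ has no absolutely continuous spectrum.
\end{theorem}

\noindent Up to a null set, $\R$ is a countable union of compact intervals, each contained in the resolvent set of one periodic configuration $\mathsf w$ with values in $\supp\mu$. We fix such an interval $I$. For $\Lambda=\{p,\dots,q\}$ put
\[
T(\Lambda,E)=\|\chi_pG_\Lambda(E)\chi_q\| .
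\]
Norms of resolvents are understood to be $+\infty$ at eigenvalues.

\begin{lemma}\label{initial}
The function $a_L(E)=\EE\,T(\{1,\dots,L\},E)^{1/4}$ satisfies $\int_Ia_L\,\mathrm dE\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For the configuration $\mathsf w$ and $E\in I$, the form of $H-E$ is an isomorphism $H^1_0\to H^{-1}$ with uniformly bounded inverse. This persists if all cells are changed by less than some $\delta>0$. It also persists after conjugation by $\mathrm e^{g(s)}$, where $g$ has a small Lipschitz constant. Hence every configuration within $\delta$ of $\mathsf w$ satisfies the Combes--Thomas bound $\|\chi_m(H-E)^{-1}\chi_n\|\le C\mathrm e^{-c|m-n|}$.

Let $\eps>0$. By Lemma~\ref{basic}(iii) there is $R$ with the following property. If the cells $m-R,\dots,m+R$ are within $\delta$ of $\mathsf w_{-R},\dots,\mathsf w_R$, then every solution in these cells, at any energy in $I$, obeys
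\[
\|\chi_mu\|\le\eps\big(\|\chi_{m-R}u\|+\|\chi_{m+R}u\|\big).
\]
This pattern has positive probability. So, with probability tending to $1$, it occurs in $\{2,\dots,L-1\}$. In that case Lemma~\ref{basic}(iii) gives, for $\Lambda=\{1,\dots,L\}$,
\begin{align*}
T(\Lambda,E)&\le C\,T(\{1,\dots,m\},E)\,\|\chi_mG_\Lambda(E)\chi_L\|\\
&\le C\eps\,T(\{1,\dots,m\},E)\sum_\pm\|\chi_{m\pm R}G_\Lambda(E)\chi_L\| .
\end{align*}
By Lemma~\ref{basic}(ii) and the Cauchy--Schwarz inequality, $\int_IT(\Lambda,E)^{1/4}\mathrm dE\le C\eps^{1/4}$. For all other configurations this integral is at most $C$.
\end{proof}

\noindent Given an integer $L_0\ge2$, put $L_k=2^kL_0$ and $\delta_k=\exp(-2^{k/2})$.

\begin{lemma}\label{fixed}
Up to a null set, $I$ is a countable union of Borel sets $A$, for each of which there are $L_0$ and $k_0$ such that
\begin{align}
\PP\big(T(\Lambda,E)>\exp(-2^{k+2})\big)&\le\exp\big(-2^k/(k+1)\big),\label{decay}\\
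\PP\big(\dist(E,\sigma(H_\Lambda))<\delta_k\big)&\le\delta_k^{1/2}\label{wegner}
\end{align}
whenever $E\in A$, $k\ge k_0$ and $|\Lambda|=L_k$.
\end{lemma}

\begin{proof}
Let $\Lambda$ have halves $\Lambda'$ and $\Lambda''$, and let $m$ be the last site of $\Lambda'$. Two applications of Lemma~\ref{basic}(iii) give
\begin{equation}\label{sub}
T(\Lambda,E)\le M(\Lambda,E)\,T(\Lambda',E)\,T(\Lambda'',E),\qquad M(\Lambda,E)=C\|\chi_{m+1}G_\Lambda(E)\chi_m\| .
\end{equation}
For $j\ge1$ let $K_j(E)=\max\{1,\EE\,M(\Lambda,E)^{1/4}\}$, where $|\Lambda|=L_j$, and put $K=\sum_{j\ge1}2^{-j}K_j$. By Lemma~\ref{basic}(ii), $\int_IK\,\mathrm dE\le C$ uniformly in $L_0$.

Now let $|\Lambda|=L_k$. Iterating \eqref{sub} gives $T(\Lambda,E)\le Y_0Y_1\cdots Y_k$. Here $Y_0$ is the product of the $T$'s over the $2^k$ dyadic subintervals of length $L_0$. For $j\ge1$, $Y_j$ is the product of the $M$'s over the $2^{k-j}$ dyadic subintervals of length $L_j$. Within each $Y_j$ the factors are independent. H\"older's inequality with $k+1$ equal exponents, followed by the inequality of the means, gives
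\[
\EE\,T(\Lambda,E)^{\frac1{4(k+1)}}\le\Big(a_{L_0}^{2^k}\prod_{j=1}^kK_j^{2^{k-j}}\Big)^{\frac1{k+1}}\le(a_{L_0}K)^{\frac{2^k}{k+1}} .
\]
By Markov's inequality, \eqref{decay} holds for all $k$ if $a_{L_0}(E)K(E)\le\mathrm e^{-2}$. The remaining energies in $I$ have measure at most $\mathrm e\,(\int_Ia_{L_0})^{1/2}(\int_IK)^{1/2}$. This tends to $0$ as $L_0\to\infty$ by Lemma~\ref{initial}.

By Lemma~\ref{basic}(i), the integral over $I$ of the left hand side of \eqref{wegner} is at most $CL_k\delta_k$. So \eqref{wegner} fails on a set of measure at most $CL_k\delta_k^{1/2}$, which is summable in $k$. Hence for almost every $E$ it holds for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix a set $A$ from Lemma~\ref{fixed}. By Lemma~\ref{basic}(i) and the generalized eigenfunction expansion \cite{bms}, spectrally almost every energy admits a nonzero polynomially bounded solution. It thus suffices to prove that, almost surely, every polynomially bounded solution $\psi$ with energy $E\in A$ decays exponentially. We then take for $Z$ the complement of the union of all the sets $A$, over all $I$. By stationarity we may restrict ourselves to solutions with $\chi_0\psi\ne0$.

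With the notation of \eqref{sub}, Lemma~\ref{basic}(iii) shows that for each end site $n$ of $\Lambda$,
\begin{equation}\label{centre}
\|\chi_mG_\Lambda(E)\chi_n\|\le C\big(1+\|G_\Lambda(E)\|\big)\max\{T(\Lambda',E),T(\Lambda'',E)\}.
\end{equation}
Let $\mathcal N_k\subset A$ be a $\delta_k^4$-dense subset of $A$ with at most $C\delta_k^{-4}$ points. Put $\Lambda_k=\{1-L_k/2,\dots,L_k/2\}$, and let $\Sigma_k$ be the union of the spectra of $H_{\Lambda_k}$, $H_{\Lambda_k'}$ and $H_{\Lambda_k''}$.

\emph{Step 1: $E$ is close to $\Sigma_k$.} By \eqref{decay} and the Borel--Cantelli lemma, almost surely for all large $k$,
\[
T(\Lambda_k',e),\ T(\Lambda_k'',e)\le\exp(-2^{k+1})\qquad\text{for all }e\in\mathcal N_k .
\]
Suppose that $\dist(E,\Sigma_k)\ge\delta_k$, and choose $e\in\mathcal N_k$ with $|E-e|\le\delta_k^4$. The resolvent identity gives $T(\Lambda_k',E),T(\Lambda_k'',E)\le3\delta_k^2$. By \eqref{centre} and \eqref{gri}, $\|\chi_0\psi\|$ is then at most $\delta_k$ times a fixed polynomial in $L_k$. Since $\chi_0\psi\neq0$, we conclude that $\dist(E,\Sigma_k)<\delta_k$ for all large $k$.

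\emph{Step 2: the outer intervals.} To every point of $\Sigma_k$ within $\delta_k$ of $A$ assign a nearest point of $\mathcal N_k$. Let $\mathcal N_k'$ be the set of assigned points. It has at most $CL_k$ elements and depends only on the cells in $\Lambda_k$. By Step 1, some $e\in\mathcal N_k'$ satisfies $|E-e|\le3\delta_k$.

Put $j=\lfloor k/4\rfloor$. Call an interval $\Lambda$ of length $L_j$ \emph{good at $e$} if $\|G_\Lambda(e)\|\le\delta_j^{-1}$ and $T(\Lambda',e),T(\Lambda'',e)\le\exp(-2^{j+1})$. For fixed $e\in A$ and large $j$, this fails with probability at most $3\delta_j^{1/2}$, by Lemma~\ref{fixed}. The cells with $L_k/2<|n|\le3L_k$ are independent of $\mathcal N_k'$, and $\sum_kL_k^2\delta_j^{1/2}<\infty$. So almost surely, for all large $k$, every interval of length $L_j$ in this region is good at every point of $\mathcal N_k'$.

For such an interval,
\[
\|G_\Lambda(E)-G_\Lambda(e)\|\le6\delta_k\delta_j^{-2},\qquad \delta_k\le\exp(-2^{2j}).
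\]
We apply \eqref{centre} at the energy $e$ and then \eqref{gri} at the energy $E$. For large $k$ this gives
\[
\|\chi_m\psi\|\le\exp(-2^j)\max_n\|\chi_n\psi\|,
\]
where $n$ runs over the two end sites of $\Lambda$. Each of them is within $L_j/2$ of $m$. If $L_k\le|m|\le L_{k+1}$, we can iterate this bound $2^{k-j-1}$ times without leaving the region. Hence $\|\chi_m\psi\|$ is at most $\exp(-2^{k-1})\le\exp(-|m|/4L_0)$ times a fixed polynomial in $|m|$.
\end{proof}

\subsection{Averaging over the lengths}

It remains to show that $Z$ carries no spectral measure. The operator does not depend monotonically on any single $\ell_n$ or $\alpha_n$. It does depend monotonically on a simultaneous stretching of all cells. We use a slowly varying stretching, which retains enough of this monotonicity and has bounded cost on the probability space.

\begin{proposition}\label{average}
Let Assumption~\ref{a2} hold and let all $\lambda_n=0$. If $Z$ is a deterministic Borel set of Lebesgue measure zero, then $P(Z)=0$ almost surely.
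\end{proposition}

\begin{proof}
We condition on $(\alpha_n)$ and write $\ell_n=\mathrm e^{\sigma_n}$. Let $\Lambda\ni0$ be a finite interval, let $\phi\in L^2(C_0)$, and let $z=E+i\eta$ with $0<\eta\le1$. For possibly complex $\sigma=(\sigma_n)_{n\in\Lambda}$, consider the Dirichlet problem in the cells of $\Lambda$,
\begin{equation}\label{bvp}
\sum_{n\in\Lambda}\Big[\mathrm e^{\sigma_n}\big((\nabla'u,\nabla'v)_n-z(u,v)_n\big)+\mathrm e^{-\sigma_n}(Du,Dv)_n\Big]=(\phi,v)_0\quad\text{for all }v .
\end{equation}
It is Fredholm of index zero if $|\operatorname{Im}\sigma_n|<\pi/2$. Wherever it is uniquely solvable, $F(\sigma)=(u,\phi)_0$ is holomorphic. For real $\sigma$ we have $F=\langle G_\Lambda(z)\tilde\phi,\tilde\phi\rangle$, where $\tilde\phi=\phi/\ell_0$.

Let $w_n=\mathrm e^{-\eps|n|}$ with $0<\eps\le1$, and let $w(s)$ be the piecewise linear function with $w(n)=w_n$. On $C_n$ we have $w\asymp w_n$ and $|w-w_n|+|w'|\le C\eps w_n$. Take $\sigma$ real and replace $\sigma_n$ by $\sigma_n+i\tau w_n$, where $0\le\tau\le1/2$. For a solution $u$ of \eqref{bvp} put
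\[
U^2=\sum_nw_n\|u\|^2_{H^1(C_n)},\qquad W^2=\sum_nw_n\|Du\|_n^2 .
\]
The constants below do not depend on $\eps$, $\tau$, $\eta$ or $\Lambda$, unless this is indicated.

\emph{Step 1: dissipation.} Take $v=\mathrm e^{i\tau w}u$ in \eqref{bvp}. On $C_n$ the integrand on the left is
\[
\ell_n\mathrm e^{i\tau(w_n-w)}\big(|\nabla'u|^2-z|u|^2\big)+\ell_n^{-1}\mathrm e^{-i\tau(w_n+w)}\big(|Du|^2-i\tau w'\,\overline u\,Du\big).
\]
Its imaginary part is at most
\[
-c\eta|u|^2-c\tau w_n|Du|^2+C\tau\eps w_n\big(|\nabla u|^2+|u|^2\big).
\]
Therefore
\begin{equation}\label{diss}
\tau W^2+\eta\|u\|^2\le C\big(\tau\eps U^2+\|\phi\|_0\|u\|_0\big).
\end{equation}

\emph{Step 2: energies outside $\sigma(h)$.} Let $E$ range over a compact interval $I$ disjoint from $\sigma(h)$. The operator $J=\operatorname{sgn}(h-E)$ commutes with $h$ and $\partial_s$, so it is bounded on the $H^1$ space of each cell. Moreover $(h-E)J\ge c(h+1)$. Take $v=wJu$ in \eqref{bvp} and then the real part. If $\tau\le\tau_0$ with $\tau_0$ small, we obtain
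\[
\sum_nw_n\big(\|\nabla'u\|_n^2+\|u\|_n^2\big)\le C(W+\|\phi\|_0)\,U .
\]
Since $|\partial_su|\le|Du|+C|\nabla'u|$, it follows that $U^2\le C(W^2+\|\phi\|_0^2)$. We combine this with \eqref{diss} and fix $\eps$ small. The result is $U\le C\|\phi\|_0/\tau$ for $0<\tau\le\tau_0$. In particular \eqref{bvp} is uniquely solvable for these $\tau$, as it is for $\tau=0$.

Now let $\|\phi\|_0=1$, so that $|F(\sigma+i\tau w)|\le C/\tau$. Let $\rho$ be the joint density of $(\sigma_n)_{n\in\Lambda}$, and put
\[
\Phi(\tau)=\int F(\sigma+i\tau w)\rho(\sigma)\,\mathrm d\sigma .
\]
Holomorphy and integration by parts give, for $k\le2$,
\begin{equation}\label{parts}
\Phi^{(k)}(\tau)=(-i)^k\int F(\sigma+i\tau w)\,(w\cdot\nabla_\sigma)^k\rho\,\mathrm d\sigma,\qquad\|(w\cdot\nabla_\sigma)^k\rho\|_{L^1}\le C\Big(\sum_{n\in\Z}w_n\Big)^k.
\end{equation}
Hence $|\Phi^{(k)}(\tau)|\le C/\tau$ for $k\le 2$. By Taylor's formula,
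\[
|\Phi(0)|=\Big|\Phi(\tau_0)-\tau_0\Phi'(\tau_0)+\int_0^{\tau_0}\tau\,\Phi''(\tau)\,\mathrm d\tau\Big|\le C .
\]
Letting $\Lambda\uparrow\Z$ and using strong resolvent convergence, we get
\[
\EE\operatorname{Im}\langle(H-z)^{-1}\tilde\phi,\tilde\phi\rangle\le C .
\]
So the measure $\EE\langle P(\cdot)\tilde\phi,\tilde\phi\rangle$ is absolutely continuous on $\R\setminus\sigma(h)$.

\emph{Step 3: energies in $\sigma(h)$.} We show that this measure has no atom at any $E$. Testing \eqref{bvp} with $u$ gives $U^2\le C(\|u\|^2+\|\phi\|_0^2)$. Fix $K\ge1$. Take $\eps=c/K$ with $c$ small, and let $\tau\le K\eta\le1/2$. Then the term $\tau\eps\|u\|^2$ in \eqref{diss} can be absorbed. So \eqref{bvp} is uniquely solvable, and for $\|\phi\|_0=1$,
\[
\|u\|\le C/\eta,\qquad\tau W^2\le C/\eta .
\]
Since $\partial_\tau$ is skew-symmetric, the derivative of $s\mapsto\|u(s)\|_{L^2(\omega)}$ is bounded in modulus by $\|Du(s)\|_{L^2(\omega)}$. Also $w\ge c$ on $[0,\sqrt K]$. Hence, for $\tau=K\eta$,
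\[
\|u\|_0\le C\big(K^{-1/4}\|u\|+K^{1/4}W\big)\le CK^{-1/4}/\eta .
\]
By \eqref{parts}, $|\Phi'|\le C_K/\eta$ on $[0,K\eta]$. Thus $\eta|\Phi(0)|\le CK^{-1/4}+C_KK\eta$. Letting $\Lambda\uparrow\Z$, then $\eta\to0$, then $K\to\infty$, we obtain $\EE\|P(\{E\})\tilde\phi\|^2=0$.

Steps 2 and 3 show that $P(Z)\phi=0$ almost surely. We let $\phi$ run through a countable dense subset of $L^2(C_0)$ and use stationarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The support of the law of a cell contains a straight cell. By Proposition~\ref{twist}, for each $E\in(E_1,\infty)\setminus\sigma(h)$ it also contains a cell that reflects at $E$. Energies below $E_1$ lie in the resolvent set of the straight tube. Hence Proposition~\ref{gap} verifies the hypothesis of Theorem~\ref{general}, and $P(Z)=0$ almost surely by Proposition~\ref{average}. This gives the pure point spectrum and the exponential decay.

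By \eqref{form}, $H\ge E_1$. Almost surely the tube contains arbitrarily long stretches on which $\dot\theta$ is arbitrarily small. These carry Weyl sequences for every $E\ge E_1$.
\end{proof}

\section{The Anderson model and singular disorder}\label{sec-appl}

\noindent Let $\omega\subset\R^d$, $d\ge1$, be a bounded domain. Let $f\in L^\infty(\omega\times(0,1))$ be nonnegative, positive on some nonempty open set, and extended by zero. The Anderson model in the tube $\Omega_0=\omega\times\R$ is
\[
H=-\Delta^D_{\Omega_0}+\sum_{n\in\Z}\lambda_nf(x',s-n),
\]
where the $\lambda_n$ are bounded and i.i.d. For $d=1$ this is the continuum strip.

\begin{theorem}\label{anderson}
Suppose that the support of the law of $\lambda_0$ contains $0$ and a positive number. Then the conclusions of Theorem~\ref{general} hold. If in addition this law has a bounded density, then almost surely $H$ has pure point spectrum and all its eigenfunctions decay exponentially.
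\end{theorem}

\begin{proof}
Consider the cell $(1,0,\lambda)$ with $\lambda>0$, fix $N$, and take the form \eqref{B} at a real $E<E_1$. With norms in $L^2(0,1)$, an integration by parts gives
\[
B(u,u)\ge\sum_{j\le N}\|u_j'+\kappa_ju_j\|^2+\sum_{j>N}\kappa_j^2\|u_j\|^2+\lambda\int_{C_0}f|u|^2 .
\]
If $B(u,u)=0$, then $u=\sum_{j\le N}c_j\mathrm e^{-\kappa_js}\varphi_j$. This function is real analytic and vanishes on an open set, so $u=0$. By Lemma~\ref{scatt}(ii), the cell reflects at all but countably many $E>E_1$. Proposition~\ref{gap} and Theorem~\ref{general} give the first claim.

If the law has a bounded density $\rho$, we use the spectral averaging bound \cite{ch}
\[
\EE\,\|P(Y)f^{1/2}\phi\|^2\le C\|\rho\|_\infty|Y|\,\|\phi\|^2,\qquad Y\subset\R\ \text{Borel}.
\]
It shows that $f^{1/2}P(Z)=0$ almost surely. Let $\psi\in\Ran P(Z\cap[-M,M])$, and put $v(\cdot,y)=\cosh(y\sqrt H)\psi$. Then $v$ solves the elliptic equation $(H-\partial_y^2)v=0$ in $\Omega_0\times\R$, and $f^{1/2}v=0$. By unique continuation, $v=0$. Hence $P(Z)=0$.
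\end{proof}

\noindent The next result covers twists placed on a lattice, for instance with Bernoulli distributed strengths.

\begin{theorem}\label{bernoulli}
Let Assumption~\ref{a1} hold. Let the $\alpha_n$ be bounded and i.i.d., with $0$ and some $\alpha\ne0$ in the support of their law. Then for all but countably many $\ell>0$, the conclusions of Theorem~\ref{general} hold for the twisted tube with $\ell_n=\ell$ for all $n$.
\end{theorem}

\begin{proof}
Choose one energy in each nonempty interval $(E_N,E_{N+1})$. By Proposition~\ref{twist}, for all but countably many $\ell$ the cell $(\ell,\alpha,0)$ reflects at all these energies. By Lemma~\ref{scatt}(ii), it then reflects at all but countably many $E>E_1$. Now apply Proposition~\ref{gap} and Theorem~\ref{general}.
\end{proof}

\begin{remark}
We do not know whether $P(Z)=0$ for Bernoulli disorder. It also remains open whether the straight cell can be dropped from the support of the disorder. It is used to supply the free stretches in Proposition~\ref{gap}.
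\end{remark}

\appendix
\section{Chains of scattering matrices}\label{app}

\begin{lemma}\label{chain}
Let $S$ be a unitary matrix as in \eqref{S}, with $r$ invertible. Then there is a periodic sequence $(z_i)$ on the unit circle for which \eqref{system} has no nonzero bounded solution.
\end{lemma}

\begin{proof}
A \emph{chain} is the system \eqref{system} restricted to the sites $1,\dots,p$, with phases $z_1,\dots,z_{p-1}$. Call it \emph{regular} if it has exactly one solution for each $(a_1^-,b_p^+)$. The quantity $|a|^2-|b|^2$ is constant along a chain. So for a regular chain the map $\tilde S:(a_1^-,b_p^+)\mapsto(b_1^-,a_p^+)$ is unitary. Denote its blocks by $\tilde r,\tilde t',\tilde t,\tilde r'$, as in \eqref{S}.

Append one more site, with phase $z$, and put $\zeta=z^2$. The new chain is regular if $1-\zeta\tilde r'r$ is invertible, and its upper left block is
\[
\tilde r(\zeta)=\tilde r+\zeta\,\tilde t'r\,(1-\zeta\tilde r'r)^{-1}\tilde t .
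\]
This rational function is holomorphic in the open unit disc. Its norm is at most $1$ at all but finitely many points of the circle, so it has no poles there. Let $m$ be the supremum of $\|\tilde r\|_{\rm HS}^2$ over all regular chains. Parseval's identity for $\tilde r(\zeta)$ gives
\[
\|\tilde r\|_{\rm HS}^2+\sum_{k\ge0}\|\tilde t'r(\tilde r'r)^k\tilde t\|_{\rm HS}^2\le m .
\]
Take regular chains with $\|\tilde r\|^2_{\rm HS}\to m$ and $\tilde S\to S_*$. The blocks of the unitary matrix $S_*$ satisfy
\begin{equation}\label{invisible}
t_*'\,r\,(r_*'r)^k\,t_*=0,\qquad k\ge0 .
\end{equation}

We claim that $t_*=0$. Let $Y$ be the span of the ranges of $(r_*'r)^kt_*$, $k\ge0$. By \eqref{invisible}, $t_*'y=0$ for $y\in rY$. For such $y$ the unitarity of $S_*$ gives $|r_*'y|=|y|$ and $r_*'y\perp\Ran t_*$. Since $r$ is invertible, $r_*'r$ maps $Y$ injectively into itself, and hence onto itself. So $Y\perp\Ran t_*$. But $\Ran t_*\subset Y$, which proves the claim. It follows that $r_*$ is unitary, and then that $t_*'=0$.

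Choose $z$ on the circle such that $1-z^2r_*'r_*$ is invertible. Take a regular chain with $\tilde S$ close to $S_*$, and repeat it periodically, joining the copies with the phase $z$. Given a bounded solution, let $a_i^\pm,b_i^\pm$ now denote the values at the ends of the $i$-th copy, and let $M$ be the supremum of their norms. Then
\[
(1-z^2\tilde r'\tilde r)\,a_i^+=\tilde t\,a_i^-+z\,\tilde r'\tilde t'\,b_{i+1}^+,\qquad b_{i+1}^-=z\,\tilde r\,a_i^++\tilde t'\,b_{i+1}^+ .
\]
Thus $M\le C(\|\tilde t\|+\|\tilde t'\|)M$, with $C$ bounded as $\tilde S\to S_*$. If $\tilde S$ is close enough to $S_*$, then $M=0$. By regularity the solution also vanishes inside each copy.
\end{proof}

\end{document}
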